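\documentclass[leqno,10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,mathrsfs,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\Xint#1{\mathchoice
{\XXint\displaystyle\textstyle{#1}}{\XXint\textstyle\scriptstyle{#1}}%
{\XXint\scriptstyle\scriptscriptstyle{#1}}%
{\XXint\scriptscriptstyle\scriptscriptstyle{#1}}\!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}\vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\newcommand{\bint}{\Xint-}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Tr}{\operatorname{Tr}}
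\newcommand{\HS}{\mathrm{HS}}
\numberwithin{equation}{section}

\begin{document}

\title{An Elementary Proof of Connes' Trace Theorem for Noncommutative Tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ponge's theorem that every pseudodifferential operator of order $-n$ on a noncommutative $n$-torus is strongly measurable, with noncommutative integral equal to $1/n$ times its noncommutative residue. The proof looks only at the images of the Fourier basis vectors. It consists of a Hilbert--Schmidt estimate, an anticommutation relation and a Riemann sum, and it uses neither symbolic calculus nor the theory of commutator subspaces. It applies to all operators with a continuous $L^2$-valued principal symbol. As applications we recover the trace formula with $L^2$-coefficients, and we derive the integration formula for curved noncommutative tori without the pseudodifferential theory of complex powers.
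\end{abstract}

\maketitle

\section{Introduction}
In noncommutative geometry~\cite{Co:NCG} one integrates an operator of the weak trace class $\cL^{1,\infty}$ by applying to it a positive normalized trace. There are many such traces. An operator $T$ on which they all agree is said to be strongly measurable, and their common value is written $\bint T$. On a closed $n$-manifold, Connes' trace theorem~\cite{Co:CMP88,KLPS} identifies this value with $1/n$ times the noncommutative residue for every classical pseudodifferential operator of order~$-n$.

For the noncommutative tori $\T^n_\theta$, $n\geq 2$, the corresponding result is due to Ponge~\cite[Theorem~8.1]{Po}. It says that each $P\in\Psi^{-n}(\T^n_\theta)$ is strongly measurable and satisfies
\begin{equation}\label{eq:main}
 \bint P=\frac1n\Res(P)=\frac1n\int_{\bS^{n-1}}\tau\big[\rho_{-n}(\xi)\big]\,d\xi ,
\end{equation}
where $\rho_{-n}$ is the principal symbol of $P$ and $\tau$ is the standard trace of $\T^n_\theta$. For Dixmier traces in dimensions $2$ and $4$ this goes back to Fathizadeh--Khalkhali~\cite{FK13,FK15}.

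The known routes to~\eqref{eq:main} draw on a fair amount of theory. The proof in~\cite{Po} combines the weak Schatten estimates of the pseudodifferential calculus~\cite{HLP2}, a decomposition of symbols into sums of derivatives, a differentiation in the symbol topology, a Weyl law with remainder, and the fact that trace-class operators are sums of commutators in $\cL^{1,\infty}$~\cite{DFWW}. One may instead start from the trace formula of McDonald--Sukochev--Zanin~\cite[Theorem~6.5]{MSZ}. This requires their $C^*$-algebraic symbol map, and a proof that $P(1+\Delta)^{n/2}$ lies in its domain, $\Delta$ being the flat Laplacian. One may also use the diagonal formula of Kalton--Lord--Potapov--Sukochev~\cite[\S4]{KLPS}, which rests on the description of commutator subspaces in~\cite{DFWW}. Finally, \eqref{eq:main} follows from the recent spectral asymptotics of Zhang~\cite{Zh} and Lee--Ponge~\cite{LP}. The former rely on the $C^*$-algebraic symbol map, and the latter on zeta functions, a Tauberian theorem and Birman--Solomyak's perturbation theory.

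The proof given here needs only basic facts on compact operators. The idea is to measure an operator by its action on the Fourier basis $(U^k)_{k\in\Z^n}$, one vector at a time. For every positive normalized trace $\varphi$ we have (Proposition~\ref{prop:estimate})
\begin{equation}\label{eq:intro-estimate}
 |\varphi(T)|\leq 2\cdot 3^n\limsup_{|k|\to\infty}|k|^n\big\|TU^k\big\|_2 .
\end{equation}
Since $PU^k=\rho(k)U^k$, where $\rho$ is the symbol of $P$, the right-hand side is read off from the symbol, and no derivative of the symbol enters. This one estimate shows that $P\in\cL^{1,\infty}$, discards the lower order terms, and allows us to truncate the Fourier series of the principal symbol. We are left with symbols $f(\xi)U^m$, with $f$ scalar and positive. If $m\neq0$, the operator anticommutes with a unitary, so its trace is zero. If $m=0$, it is diagonal, and its eigenvalues are counted by a Riemann sum.

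The argument proves~\eqref{eq:main} for every operator with a continuous principal symbol taking values in $L^2(\T^n_\theta)$ (Theorem~\ref{thm:general}). Thus the extension to $L^2$-coefficients of \cite[Appendix~B]{Po} and~\cite{MP} comes at no cost (Corollary~\ref{cor:L2}). The hypothesis can also be checked by hand for the power $\Delta_g^{-n/2}$ of a Laplace--Beltrami operator. This gives the curved integration formula of~\cite[\S10]{Po} without knowing that $\Delta_g^{-n/2}$ is pseudodifferential (Theorem~\ref{thm:curved}).

The individual devices have precedents. Reduction to product symbols by continuity and density is the strategy of~\cite[\S6]{MSZ}, where it is carried out in the $C^*$-norm. The use of the torus action to remove the non-constant Fourier modes, and of lattice points to treat scalar symbols, is found in~\cite[\S\S6--7]{Po}. The splitting into a finite rank part and a Hilbert--Schmidt part behind~\eqref{eq:intro-estimate} is familiar from the theory of modulated operators~\cite{KLPS,LSZ,Pi} and from Cwikel estimates (see, e.g.,~\cite{MSX}). Our contribution is to run the whole reduction in the seminorm of~\eqref{eq:intro-estimate}, which makes the theory listed above unnecessary. We do not recover the finer conclusions of~\cite{KLPS} on discontinuous traces, or those of~\cite{LP,Zh} on individual eigenvalues. They are not part of the theorem of~\cite{Po}.

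Section~\ref{sec:traces} deals with positive traces, and Section~\ref{sec:tori} fixes the notation for noncommutative tori. The estimate~\eqref{eq:intro-estimate} is established in Section~\ref{sec:estimate}, and the trace theorem in Section~\ref{sec:trace-theorem}. Section~\ref{sec:curved} contains the application to curved tori.

\section{Positive Traces and Noncommutative Integral}\label{sec:traces}
In this section, we recall the noncommutative integral and prove the two standard properties of positive traces that we need (see~\cite{LSZ} for the general theory).

Let $\cH$ be an infinite dimensional separable Hilbert space. The singular values of a compact operator $T$ on $\cH$, that is, the eigenvalues of $|T|$ in non-increasing order, are given by
\[
 \mu_j(T)=\inf\big\{\|T-R\|;\ \operatorname{rk}R\leq j\big\},\qquad j\geq0 .
\]
The ideal $\cL^{1,\infty}$ consists of the compact operators with $\mu_j(T)=O(1/j)$. A \emph{trace} on it is a linear form $\varphi$ such that $\varphi(AT)=\varphi(TA)$ for $T\in\cL^{1,\infty}$ and $A$ bounded. It is \emph{positive} if $\varphi(T)\geq0$ for $T\geq0$. It is \emph{normalized} if $\varphi(T_0)=1$, where $T_0e_j=(j+1)^{-1}e_j$ for some orthonormal basis $(e_j)_{j\geq0}$.

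\begin{definition}
An operator $T\in\cL^{1,\infty}$ is \emph{strongly measurable} if all positive normalized traces take the same value on $T$. This value is denoted by $\bint T$.
\end{definition}

\begin{lemma}\label{lem:traces}
Let $\varphi$ be a positive normalized trace, and let $T\in\cL^{1,\infty}$.
\begin{enumerate}
\item If $T\geq0$, then $\liminf j\mu_j(T)\leq\varphi(T)\leq\limsup j\mu_j(T)$.
\item In general, $|\varphi(T)|\leq\limsup j\mu_j(T)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The rank one projections are unitarily equivalent, so $\varphi$ takes the same value $c\geq0$ on all of them. Positivity gives $c(1+\frac12+\cdots+\frac1N)\leq\varphi(T_0)=1$ for all $N$. Hence $c=0$, and $\varphi$ vanishes on finite rank operators.

If $T\geq0$, then $T=VDV^*$, where $V$ is an isometry and $De_j=\mu_j(T)e_j$. Thus $\varphi(T)=\varphi(D)$. For $a<\liminf j\mu_j(T)$ and $b>\limsup j\mu_j(T)$, the diagonal operators $D-aT_0$ and $bT_0-D$ are positive up to finite rank. Therefore $a\leq\varphi(D)\leq b$, which gives (1).

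The linear form $A\mapsto\varphi(A|T|)$ on the bounded operators is positive, because $\varphi(A^*A|T|)=\varphi(A|T|A^*)\geq0$. Its norm is therefore its value at $A=1$. Taking for $A$ the partial isometry in the polar decomposition of $T$, we get $|\varphi(T)|\leq\varphi(|T|)$. Now (2) follows from (1).
\end{proof}

\section{Noncommutative Tori and their Pseudodifferential Operators}\label{sec:tori}
In this section, we collect the definitions that enter the trace theorem. Details can be found in~\cite{Co:CRAS80,HLP1}.

Let $\theta$ be a real antisymmetric $n\times n$ matrix, $n\geq2$. The $C^*$-algebra $A_\theta=C(\T^n_\theta)$ is generated by unitaries $U_1,\ldots,U_n$ with $U_lU_j=e^{2i\pi\theta_{jl}}U_jU_l$. For $k\in\Z^n$ put $U^k=U_1^{k_1}\cdots U_n^{k_n}$. Then $U^mU^k$ is a scalar multiple of $U^{m+k}$. The standard tracial state $\tau$ is determined by $\tau[U^k]=0$ for $k\neq0$.

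Let $\cH_\theta=L^2(\T^n_\theta)$ be the completion of $A_\theta$ for the norm $\|a\|_2=\tau[a^*a]^{1/2}$. The $U^k$ form an orthonormal basis of $\cH_\theta$, and $\tau$ extends to $\cH_\theta$ as the coefficient of $U^0=1$. Left and right multiplication by $a\in A_\theta$ extend to operators on $\cH_\theta$ of norm at most $\|a\|$, and these are unitary if $a$ is. We identify $a$ with the operator of left multiplication. The smooth algebra $\cA_\theta$ consists of the series $u=\sum u_kU^k$ with rapidly decreasing coefficients.

An operator $P\in\Psi^{-n}(\T^n_\theta)$ acts on $\cA_\theta$ by
\begin{equation}\label{eq:psido}
 Pu=\sum_{k\in\Z^n}u_k\,\rho(k)U^k,
\end{equation}
where $\rho:\R^n\to\cA_\theta$ is a classical symbol of order $-n$. We shall use only the following part of the definition of such symbols. There is a continuous map $\rho_{-n}:\R^n\setminus0\to A_\theta$, the principal symbol, which is homogeneous of degree $-n$ and satisfies
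\begin{equation}\label{eq:symbol}
 \big\|\rho(\xi)-\rho_{-n}(\xi)\big\|\leq C|\xi|^{-n-1}\qquad\text{for }|\xi|\geq1 .
\end{equation}
Writing $d\xi$ for the surface measure of $\bS^{n-1}$, the \emph{noncommutative residue} of $P$ is
\[
 \Res(P)=\tau[c_P],\qquad c_P:=\int_{\bS^{n-1}}\rho_{-n}(\xi)\,d\xi .
\]

\section{A Hilbert--Schmidt Estimate}\label{sec:estimate}
In this section, we bound the trace of an operator in terms of its values on the Fourier basis. For a linear map $T$ from the span of the $U^k$ to $\cH_\theta$, set
\[
 [T]:=\limsup_{|k|\to\infty}|k|^n\big\|TU^k\big\|_2 .
\]

\begin{proposition}\label{prop:estimate}
If $[T]<\infty$, then $T$ extends uniquely to an operator in $\cL^{1,\infty}$, and every positive normalized trace $\varphi$ satisfies $|\varphi(T)|\leq2\cdot3^n[T]$.
\end{proposition}
\begin{proof}
List the points of $\Z^n$ as $k(1),k(2),\ldots$ in order of non-decreasing length. The first $j$ points lie in the cube $[-|k(j)|,|k(j)|]^n$, so $j\leq(3|k(j)|)^n$ for $j\geq2$. Given $c>3^n[T]$, we thus have $\|TU^{k(j)}\|_2\leq c/j$ for large $j$. In particular, $T$ extends to a Hilbert--Schmidt operator.

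Let $E_N$ be the orthogonal projection onto the span of $U^{k(1)},\ldots,U^{k(N)}$. As $TE_N$ has rank at most $N$, for large $N$ we get
\[
 N\mu_{2N}(T)^2\leq N\mu_N(T-TE_N)^2\leq\|T-TE_N\|_{\HS}^2\leq\sum_{j>N}\frac{c^2}{j^2}\leq\frac{c^2}{N}.
\]
Since the singular values are non-increasing, $\limsup j\mu_j(T)\leq2c$. Hence $T\in\cL^{1,\infty}$, and $|\varphi(T)|\leq2c$ by Lemma~\ref{lem:traces}(2).
\end{proof}

\section{Connes' Trace Theorem for Noncommutative Tori}\label{sec:trace-theorem}
In this section, we prove the trace theorem in the generality that the argument naturally provides. For $k\in\Z^n\setminus0$ we write $\hat k=k/|k|$.

\begin{theorem}\label{thm:general}
Let $T$ be a linear map from the span of the $U^k$ to $\cH_\theta$. Assume that there is a continuous map $\sigma:\bS^{n-1}\to\cH_\theta$ such that
\begin{equation}\label{eq:L2-symbol}
 \lim_{|k|\to\infty}\big\||k|^n\,TU^k-\sigma(\hat k)U^k\big\|_2=0 .
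\end{equation}
Then $T$ extends to a strongly measurable operator, and
\[
 \bint T=\frac1n\int_{\bS^{n-1}}\tau\big[\sigma(\xi)\big]\,d\xi .
\]
\end{theorem}
\begin{proof}
Fix a positive normalized trace $\varphi$. Define $T_\sigma$ by $T_\sigma1=0$ and $T_\sigma U^k=|k|^{-n}\sigma(\hat k)U^k$ for $k\neq0$. Then $[T_\sigma]\leq\max\|\sigma(\xi)\|_2$ and $[T-T_\sigma]=0$. By Proposition~\ref{prop:estimate}, both operators are in $\cL^{1,\infty}$ and $\varphi(T)=\varphi(T_\sigma)$. So we have to show that
\begin{equation}\label{eq:goal}
 \varphi(T_\sigma)=\frac1n\int_{\bS^{n-1}}\tau\big[\sigma(\xi)\big]\,d\xi .
\end{equation}

Both sides are continuous linear forms in $\sigma\in C(\bS^{n-1},\cH_\theta)$, the left one by Proposition~\ref{prop:estimate} again. The Fourier series $\sigma(\xi)=\sum_m\sigma_m(\xi)U^m$ converges in this space, by Dini's theorem applied to the norms of its tails. Moreover, each $\sigma_m$ is a linear combination of strictly positive continuous functions. We may therefore assume that $\sigma(\xi)=f(\xi)U^m$, with $f>0$ continuous.

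Suppose that $m\neq0$. Let $V$ be the unitary operator given by $VU^k=e^{i\pi m\cdot k/|m|^2}U^k$. As $T_\sigma U^k$ is a multiple of $U^{m+k}$, we have $VT_\sigma V^*=-T_\sigma$. Thus $\varphi(T_\sigma)=0$. This is~\eqref{eq:goal}, since $\tau[U^m]=0$.

Suppose that $m=0$. Then $T_\sigma$ is positive and diagonal, with non-zero eigenvalues $|k|^{-n}f(\hat k)$. Such an eigenvalue exceeds $t^{-n}$, $t>0$, exactly when $k/t$ lies in
\[
 \Omega:=\big\{r\xi;\ \xi\in\bS^{n-1},\ 0<r<f(\xi)^{1/n}\big\}.
\]
Hence, if $N(\lambda)$ is the number of eigenvalues greater than $\lambda$, then $t^{-n}N(t^{-n})$ is a Riemann sum of mesh $1/t$ for the indicator function of $\Omega$. This set is bounded, and its boundary has measure zero, being the union of the origin and the radial graph of a continuous function. It follows that
\[
 \lim_{\lambda\to0^+}\lambda N(\lambda)=|\Omega|=\frac1n\int_{\bS^{n-1}}f(\xi)\,d\xi .
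\]
Now $\mu_j(T_\sigma)>c/j$ if and only if $N(c/j)>j$. For large $j$ this holds when $0<c<|\Omega|$ and fails when $c>|\Omega|$. Thus $j\mu_j(T_\sigma)\to|\Omega|$, and Lemma~\ref{lem:traces}(1) gives~\eqref{eq:goal}.
\end{proof}

\begin{theorem}[Trace theorem {\cite[Theorem~8.1]{Po}}]\label{thm:trace}
Each $P\in\Psi^{-n}(\T^n_\theta)$ extends to a strongly measurable operator on $\cH_\theta$, and $\bint P=\frac1n\Res(P)$.
\end{theorem}
\begin{proof}
By~\eqref{eq:psido}, \eqref{eq:symbol} and homogeneity,
\[
 \big\||k|^nPU^k-\rho_{-n}(\hat k)U^k\big\|_2\leq|k|^n\big\|\rho(k)-\rho_{-n}(k)\big\|\leq C|k|^{-1}.
\]
So Theorem~\ref{thm:general} applies with $\sigma=\rho_{-n}$. The extension it provides agrees with $P$ on $\cA_\theta$ by~\eqref{eq:psido}.
\end{proof}

\begin{corollary}[\cite{MP,Po}]\label{cor:L2}
Let $P\in\Psi^{-n}(\T^n_\theta)$ and $x\in\cH_\theta$. Then $xP:\cA_\theta\to\cH_\theta$ extends to a strongly measurable operator, and $\bint xP=\frac1n\tau[xc_P]$.
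\end{corollary}
\begin{proof}
As $\|xa\|_2\leq\|x\|_2\|a\|$ for $a\in A_\theta$, the previous proof applies with $\sigma(\xi)=x\rho_{-n}(\xi)$.
\end{proof}

For $x\in A_\theta$ and $P=\Delta^{-n/2}$, whose principal symbol is $|\xi|^{-n}$, this is the flat integration formula $\bint x\Delta^{-n/2}=\frac1n|\bS^{n-1}|\,\tau[x]$ of~\cite{MSZ}.

\section{Connes' Integration Formula for Curved Noncommutative Tori}\label{sec:curved}
In this section, we deduce the curved integration formula from Theorem~\ref{thm:general}. Nothing here is needed for the trace theorem itself.

\subsection{The Laplace--Beltrami operator}
We follow Ha--Ponge~\cite{HP}. Let $\delta_1,\ldots,\delta_n$ be the derivations of $\cA_\theta$ given by $\delta_jU^k=k_jU^k$, and recall that $\cA_\theta$ is stable under holomorphic functional calculus. A Riemannian metric is a positive invertible matrix $g\in M_n(\cA_\theta)$ such that $g$ and $g^{-1}=(g^{ij})$ have selfadjoint entries. Its density is $\nu=\exp(\frac12\Tr\log g)$, and its Laplace--Beltrami operator is
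\[
 \Delta_gu=\nu^{-1}\sum_{i,j}\delta_i\big(\nu^{\frac12}g^{ij}\nu^{\frac12}\delta_ju\big),\qquad u\in\cA_\theta .
\]
It acts in the completion $\cH_g^\circ$ of $\cA_\theta$ for the inner product $(2\pi)^n\tau[v^*\nu u]$. On this space $a\in A_\theta$ is represented by $a^\circ=\nu^{-1/2}a\nu^{1/2}$. Put $|\xi|_g^2=\sum g^{ij}\xi_i\xi_j$. We take two facts from~\cite{HP}:
\begin{enumerate}
\item[(a)] There is $M>0$ such that $|\xi|_g^2\geq M^{-1}$ for all $\xi\in\bS^{n-1}$.
\item[(b)] $\Delta_g$ is essentially selfadjoint on $\cA_\theta$, with non-negative discrete spectrum.
\end{enumerate}
Negative powers of $\Delta_g$ are defined by the spectral theorem, with the value $0$ on the kernel.

Left multiplication by $(2\pi)^{n/2}\nu^{1/2}$ is a unitary operator from $\cH_g^\circ$ onto $\cH_\theta$. It transforms $a^\circ$ into $a$, and $\Delta_g$ into
\begin{equation}\label{eq:L}
 L:=\nu^{\frac12}\Delta_g\nu^{-\frac12}=\sum_{i,j}g^{ij}\delta_i\delta_j+\sum_jh_j\delta_j+h_0,\qquad h_0,\ldots,h_n\in\cA_\theta .
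\end{equation}
We also write $L$ for the selfadjoint closure.

\subsection{Curved integration formula}
The next lemma is proved by the usual quasimode argument, followed by the method of moments. Compare~\cite{SZ}, where the resolvent of $L$ is also studied on the Fourier basis.

\begin{lemma}\label{lem:powers}
For every $s>0$,
\[
 \lim_{|k|\to\infty}\big\||k|^{2s}(1+L)^{-s}U^k-|\hat k|_g^{-2s}U^k\big\|_2=0 .
\]
\end{lemma}
\begin{proof}
For $k\neq0$ let $R_k$ be the right multiplication by $U^k$, and put
\[
 L_k=|k|^{-2}R_k^{-1}(1+L)R_k,\qquad G_k=L_k^{-1},\qquad b_k=|\hat k|_g^{-2}.
\]
Then $0\leq G_k\leq|k|^2$ and $0\leq b_k\leq M$. We must show that $\|G_k^s1-b_k^s\|_2\to0$.

Call a family $(a_k)$ in $\cA_\theta$ \emph{bounded} if $\sup_k\|\delta^\alpha a_k\|<\infty$ for every multi-index $\alpha$. Bounded families form an algebra. It contains $(b_k)$, as one sees by repeatedly differentiating $\delta_jb_k=-b_k\,\delta_j(|\hat k|_g^2)\,b_k$. The unitary $R_k$ commutes with left multiplications, and $R_k^{-1}\delta_jR_k=\delta_j+k_j$. So, by~\eqref{eq:L}, for any bounded family $(a_k)$ there is a bounded family $(a_k')$ such that $L_k(b_ka_k)=a_k+|k|^{-1}a_k'$. Applying $G_k^\ell$, for an integer $\ell\geq1$, gives
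\begin{equation}\label{eq:recursion}
 G_k^\ell a_k=G_k^{\ell-1}(b_ka_k)-|k|^{-1}G_k^\ell a_k' .
\end{equation}

We claim that, for every integer $\ell\geq0$ and every bounded family,
\begin{equation}\label{eq:moments}
 G_k^\ell a_k=b_k^\ell a_k+O\big(|k|^{-1}\big)\quad\text{in }\cH_\theta .
\end{equation}
This is trivial for $\ell=0$. If it holds for $\ell-1$, then the first term on the right of~\eqref{eq:recursion} is $b_k^\ell a_k+O(|k|^{-1})$, and in particular is $O(1)$. Consequently, if $q\geq1$ and $G_k^\ell a_k=O(|k|^q)$ for all bounded families, then the same bound holds with $q-1$ in place of $q$. It holds with $q=2\ell$, and hence with $q=0$. One more use of~\eqref{eq:recursion} yields~\eqref{eq:moments}.

Given $\epsilon>0$, choose a polynomial $p$ with $|t^s-p(t)|\leq\epsilon$ on $[0,2M]$. There is $C>0$ such that, for all large $\ell$ and all $t\geq0$, we have $|t^s-p(t)|\leq\epsilon+C(t/2M)^\ell$. By the spectral theorem,
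\[
 \big\|G_k^s1-b_k^s\big\|_2\leq\epsilon+C(2M)^{-\ell}\big\|G_k^\ell1\big\|_2+\big\|p(G_k)1-p(b_k)\big\|_2+\big\|p(b_k)-b_k^s\big\| .
\]
By~\eqref{eq:moments} with $a_k=1$, the upper limit of the right-hand side is at most $2\epsilon+C2^{-\ell}$. It remains to let $\ell\to\infty$ and then $\epsilon\to0$.
\end{proof}

\begin{theorem}[Curved integration formula {\cite[\S10]{Po}}]\label{thm:curved}
Let $a\in A_\theta$. Then $a^\circ\Delta_g^{-n/2}$ is strongly measurable on $\cH_g^\circ$, and
\[
 \bint a^\circ\Delta_g^{-\frac n2}=\frac1n|\bS^{n-1}|\,\tau\big[a\tilde\nu(g)\big],\qquad
 \tilde\nu(g):=\frac1{|\bS^{n-1}|}\int_{\bS^{n-1}}|\xi|_g^{-n}\,d\xi .
\]
\end{theorem}
\begin{proof}
By unitary equivalence it is enough to treat $aL^{-n/2}$ on $\cH_\theta$. The non-zero spectrum of $L$ is bounded away from $0$, so $L^{-n/2}-(1+L)^{-n/2}=B(1+L)^{-n/2-1}$ with $B$ bounded. Lemma~\ref{lem:powers} with $s=\frac n2+1$ shows that this difference maps $U^k$ to a vector of norm $O(|k|^{-n-2})$. The same lemma with $s=\frac n2$ then shows that $aL^{-n/2}$ satisfies~\eqref{eq:L2-symbol} with the continuous symbol $\sigma(\xi)=a|\xi|_g^{-n}$. The result follows from Theorem~\ref{thm:general}.
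\end{proof}

\end{document}
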